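# A short proof of uniform full stability for the Sturm–Liouville operator with a convolution perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buterin proved that the kernel of a convolution perturbation of a Sturm–Liouville operator is a Lipschitz function of the Dirichlet spectrum and the potential, uniformly on every ball. We give a short, self-contained proof. It compares the Neumann series of the characteristic function with its product expansion on a line far from the spectrum, where both are almost linear. The proof gives the Lipschitz constant $Ce^{Cr^2}$ on the ball of radius $r$. The same estimate also gives global solvability of the inverse problem.

## 1. Introduction

All functions and sequences are complex-valued. We write $\|\cdot\|$ for the norm of $L^2=L^2(0,\pi)$ or of $\ell^2$, and $f*g(x)=\int_0^x f(x-t)g(t)\,dt$. Let
$$
X=\{M:(\pi-t)M(t)\in L^2\},\qquad \|M\|_\sigma=\|e^{-\sigma t}(\pi-t)M(t)\|\quad(\sigma\ge0).
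$$
These norms are equivalent, since $\|M\|_\sigma\le\|M\|_0\le e^{\pi\sigma}\|M\|_\sigma$. In [1], $X$ and $\|\cdot\|_0$ are denoted by $L_{2,\pi}$ and $\|\cdot\|_{2,\pi}$.

For $q\in L^2$ and $M\in X$, consider the problem
$$
-y''+qy+M*y=\lambda y\quad(0<x<\pi),\qquad y(0)=y(\pi)=0. \tag{1}
$$
Let $S(x,\lambda)$ solve the equation in (1) with $S(0)=0$ and $S'(0)=1$. Equivalently,
$$
S(x)=x+\int_0^x\big[(x-t)(q(t)-\lambda)+m(x-t)\big]S(t)\,dt,\qquad m(x)=\int_0^x(x-s)M(s)\,ds .
$$
The function $m$ is continuous on $[0,\pi]$. Successive approximations therefore give a unique solution, continuous on $[0,\pi]$ and entire in $\lambda$. The *spectrum* of (1) is the sequence of zeros, counted with multiplicity, of the characteristic function $\Delta_{q,M}(\lambda)=S(\pi,\lambda)$. We consider sequences of the form
$$
\lambda_n=n^2+\omega+\varkappa_n\quad(n\ge1),\qquad \omega=\frac1\pi\int_0^\pi q,\qquad \varkappa=(\varkappa_n)\in\ell^2. \tag{2}
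$$

**Theorem 1 (uniform full stability).** *There is an absolute constant $C$ with the following property. Suppose that the problems (1) with coefficients $(q,M)$ and $(\tilde q,\tilde M)$ in $L^2\times X$ have spectra of the form (2), each with its own $\omega$, and with remainders $\varkappa$ and $\tilde\varkappa$. If $r>0$ and $\|q\|,\|\tilde q\|,\|\varkappa\|,\|\tilde\varkappa\|\le r$, then*
$$
\|M-\tilde M\|_0\le Ce^{Cr^2}\big(\|\varkappa-\tilde\varkappa\|+\|q-\tilde q\|\big).
$$

No bound on $M$ or $\tilde M$ is assumed, and eigenvalues may be multiple.

**Theorem 2 (global solvability).** *For every $q\in L^2$ and every sequence (2), there is exactly one $M\in X$ for which this sequence is the spectrum of (1).*

### Previous results

Yurko [2] showed that the spectrum of (1) always has the form (2). He also proved uniqueness, local solvability and local stability for the recovery of $M$. Theorem 2 is due to Buterin [3], with a detailed proof in [1]. Theorem 1, with an unspecified constant $C_r$, is the main result of Buterin [1, Theorem 3].

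The proof in [1] is the only one I know. It constructs a transformation operator and studies the dependence of its kernel on $q$ and $M$. It then solves a nonlinear integral equation by local contraction and repeated doubling of the interval, and analyses the singularity of that equation at $x=\pi$. A separate argument gives stable recovery of the characteristic function from its zeros.

That last step was generalized in [4], and a related operator without a potential is treated in [5]. Polyakov's recent abstract method [6] gives local estimates for small perturbations under a non-degeneracy condition.

### What is new

The contribution is the proof, together with the explicit bound $C_r\le Ce^{Cr^2}$. I do not claim that this growth rate is optimal. The proof needs no transformation operator, no continuation in $x$ and no separate stability theorem for entire functions. It uses no result from [1]–[6].

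The idea is as follows. Put $\lambda=-z^2$. The characteristic function is both a Neumann series in $(q,M)$ and an infinite product in $\varkappa$. After normalization, the linear term of each expansion is a Laplace transform, and the rest is $O(1/|z|)$. On the line $\operatorname{Re}z=\sigma$, the function $1/|z|$ has $L^2$ norm $\sqrt{\pi/\sigma}$. So for large $\sigma$ the inverse problem is a small perturbation of a linear one in the norm $\|\cdot\|_\sigma$.

Exponentially weighted norms go back to Bielecki [7]. Such norms and Laplace transforms are established tools for identifying memory kernels in evolution equations; see [8]–[10]. The function $AM$ below appears in [2], and the case $\sigma=0$ of inequality (4) is in [1, Remark 1].

Besides the Parseval and Plancherel identities and the contraction principle, we use three classical theorems.

* **Hardy's inequality.** The operator $Hf(t)=\frac1{\pi-t}\int_t^\pi f$ and its adjoint $H^*f(t)=\int_0^t\frac{f(s)}{\pi-s}\,ds$ have norm at most $2$ on $L^2$.
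* **Hadamard's theorem.** A nonzero entire function of order less than $1$ equals $c\lambda^k\prod(1-\lambda/\lambda_n)$, where the product runs over its nonzero zeros.
* **The Paley–Wiener theorem** (for Theorem 2 only). An entire function of exponential type at most $\pi$ that is square integrable on $\mathbb R$ is the Fourier transform of a function in $L^2(-\pi,\pi)$.

### Normalization

Let $L^2_0$ be the subspace of $L^2$ of functions with mean zero. Replacing $q$ by $q-\omega$ shifts the spectrum by $-\omega$ and changes neither $M$ nor $\varkappa$. This replacement is the orthogonal projection onto $L^2_0$, so it does not increase $\|q\|$, $\|\tilde q\|$ or $\|q-\tilde q\|$. Hence **we assume from now on that all potentials lie in $L^2_0$.** A hat denotes a difference: $\hat q=q-\tilde q$, and so on.

## 2. The linear terms

Define
$$
AM(t)=(\pi-t)M(t)-\int_0^tM,\qquad Bq(t)=\frac{q(t/2)+q(\pi-t/2)}2,\qquad G\varkappa(t)=2\sum_{n\ge1}\varkappa_n\cos nt .
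$$
By convexity and Parseval's identity,
$$
\|Bq\|\le\|q\|,\qquad \|G\varkappa\|=\sqrt{2\pi}\,\|\varkappa\|\le3\|\varkappa\|. \tag{3}
$$
The point of the first lemma is that its constant does not depend on $\sigma$.

**Lemma 1.** *The operator $A$ maps $X$ bijectively onto $L^2_0$, and*
$$
\|M\|_\sigma\le3\|e^{-\sigma t}AM\|\qquad\text{for all }\sigma\ge0. \tag{4}
$$

*Proof.* Let $N(t)=\int_0^tM$. Then $N=H^*\big((\pi-t)M\big)\in L^2$, so $AM=((\pi-t)N)'\in L^2$. Thus $w=e^{-\sigma t}(\pi-t)N$ is absolutely continuous on $[0,\pi]$, with
$$
w'+\sigma w=e^{-\sigma t}AM .
$$
Clearly $w(0)=0$. Also $w(\pi)=0$, because $w/(\pi-t)\in L^2$. Taking $\sigma=0$ shows that $AM\in L_0^2$. For any $\sigma$, the boundary values give $\operatorname{Re}\int_0^\pi w'\bar w=0$, and hence
$$
\|e^{-\sigma t}AM\|^2=\|w'\|^2+\sigma^2\|w\|^2\ge\|w'\|^2 .
$$
Since $e^{-\sigma t}N=-Hw'$, Hardy's inequality gives $\|e^{-\sigma t}N\|\le2\|e^{-\sigma t}AM\|$. Now (4) follows from $(\pi-t)M=AM+N$. In particular, $A$ is injective.

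Given $f\in L^2_0$, put $N(t)=\frac1{\pi-t}\int_0^tf=-Hf(t)$ and $M=N'$. Then $N(0)=0$ and $(\pi-t)M=f+N\in L^2$. So $M\in X$ and $AM=f$. ∎

For $f\in L^2$, let
$$
\mathcal Lf(z)=\int_0^\pi f(t)c_z(t)\,dt,\qquad c_z(t)=e^{-zt}+e^{-z(2\pi-t)} .
$$
If $f$ is extended by $f(2\pi-t)=f(t)$, then $\mathcal Lf(z)=\int_0^{2\pi}e^{-zt}f(t)\,dt$. Write $z=\sigma+i\tau$. By Plancherel's identity, $\mathcal Lf$ is square integrable on every vertical line, and
$$
\|e^{-\sigma t}f\|^2\le\frac1{2\pi}\int_{\mathbb R}|\mathcal Lf(\sigma+i\tau)|^2\,d\tau .
$$
In particular, for $\sigma>0$,
$$
|\mathcal Lf(z)|\le \frac b{|z|}\ \text{ on }\operatorname{Re}z=\sigma\qquad\Longrightarrow\qquad\|e^{-\sigma t}f\|\le\frac b{\sqrt{2\sigma}} . \tag{5}
$$

## 3. Two expansions

For $\varkappa\in\ell^2$, consider the entire function
$$
\Pi_\varkappa(\lambda)=\pi\prod_{n\ge1}\frac{n^2+\varkappa_n-\lambda}{n^2}.
$$
Define remainders $U_{q,M}$ and $V_\varkappa$ by
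$$
4z^2e^{-\pi z}\Big(\Delta_{q,M}(-z^2)-\frac{\sinh\pi z}z\Big)=\mathcal L(AM-Bq)(z)+U_{q,M}(z), \tag{6}
$$
$$
4z^2e^{-\pi z}\Big(\Pi_\varkappa(-z^2)-\frac{\sinh\pi z}z\Big)=\mathcal L(G\varkappa)(z)+V_\varkappa(z). \tag{7}
$$
Then $U_{0,0}=0$, and $V_0=0$ by Euler's product for $\sinh$.

**Lemma 2.** *Let $R>0$ and $\sigma=\operatorname{Re}z\ge4R$. If $\|q\|+\|M\|_\sigma\le R$ and $\|\tilde q\|+\|\tilde M\|_\sigma\le R$, then*
$$
|U_{q,M}(z)-U_{\tilde q,\tilde M}(z)|\le\frac{96R}{|z|}\big(\|\hat q\|+\|\hat M\|_\sigma\big).
$$
*Moreover, for any fixed $q$ and $M$,*
$$
2ze^{-\pi z}\Delta_{q,M}(-z^2)=1-e^{-2\pi z}+O(1/|z|)\qquad(|z|\to\infty,\ \operatorname{Re}z\ge0). \tag{8}
$$

*Proof.* **The Neumann series.** First let $z\neq0$ be any point with $\sigma=\operatorname{Re}z\ge0$. Put
$$
s(x)=\frac{\sinh zx}{z},\qquad u(x)=2ze^{-zx}S(x,-z^2),\qquad u_0(x)=1-e^{-2zx}.
$$
Variation of constants gives $S=s+s*(qS)+M*(s*S)$. Multiplying by $2ze^{-zx}$, we get
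$$
u=u_0+\frac1{2z}Ku,\qquad\text{where}\quad Kf=u_0*(qf)+(e^{-zt}M)*(u_0*f).
$$
We have $|u_0|\le2$, and so $|(u_0*f)(x-t)|\le2(\pi-t)\|f\|_\infty$ for $0\le t\le x\le\pi$. By dominated convergence, $K$ maps $C[0,\pi]$ into itself. Its operator norm satisfies
$$
\|K\|\le2\int_0^\pi|q|+2\int_0^\pi e^{-\sigma t}(\pi-t)|M(t)|\,dt\le4\big(\|q\|+\|M\|_\sigma\big). \tag{9}
$$
The left side of (6) equals $2z(u(\pi)-u_0(\pi))$. When $|z|\ge\|K\|$, it therefore equals
$$
(Ku_0)(\pi)+\sum_{j\ge2}(2z)^{1-j}(K^ju_0)(\pi). \tag{10}
$$
Since $\|M\|_\sigma\le\|M\|_0$, this expression is bounded for large $|z|$ in the half-plane $\operatorname{Re}z\ge0$. That proves (8).

**The linear term.** We use the identity
$$
u_0(\xi)u_0(x-\xi)=1+e^{-2zx}-e^{-2z\xi}-e^{-2z(x-\xi)}. \tag{11}
$$
Take $x=\pi$ and integrate against $q(\xi)$. Since $q$ has mean zero,
$$
\big(u_0*(qu_0)\big)(\pi)=-\int_0^\pi\big(q(\xi)+q(\pi-\xi)\big)e^{-2z\xi}\,d\xi=-\mathcal L(Bq)(z).
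$$
Next take $x=\pi-t$ in (11) and integrate over $0<\xi<\pi-t$. This gives
$$
e^{-zt}(u_0*u_0)(\pi-t)=(\pi-t)c_z(t)-\int_t^{2\pi-t}e^{-z\xi}\,d\xi=(\pi-t)c_z(t)-\int_t^\pi c_z(\xi)\,d\xi .
$$
By Fubini's theorem, which applies because $(\pi-t)M\in L^1$, the integral of this against $M(t)$ is $\mathcal L(AM)(z)$. Hence $(Ku_0)(\pi)=\mathcal L(AM-Bq)(z)$, and $U_{q,M}(z)$ is the sum over $j\ge2$ in (10).

**The remainder.** Under the hypotheses of the lemma, $\|K\|,\|\tilde K\|\le4R\le|z|$. So $\|K^j-\tilde K^j\|\le j(4R)^{j-1}\|K-\tilde K\|$. With $\theta=2R/|z|\le\frac12$, we obtain
$$
|U_{q,M}(z)-U_{\tilde q,\tilde M}(z)|\le2\|K-\tilde K\|\sum_{j\ge2}j\theta^{j-1}\le12\,\theta\,\|K-\tilde K\| .
$$
Finally, $K$ is linear in $(q,M)$, so (9) gives $\|K-\tilde K\|\le4(\|\hat q\|+\|\hat M\|_\sigma)$. ∎

**Lemma 3.** *Let $R>0$ and $\operatorname{Re}z\ge\max(1,3R)$. If $\|\varkappa\|,\|\tilde\varkappa\|\le R$, then*
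$$
|V_\varkappa(z)-V_{\tilde\varkappa}(z)|\le\frac{72R}{|z|}\|\hat\varkappa\| .
$$

*Proof.* Put $a_n=\varkappa_n/(n^2+z^2)$. Euler's product gives
$$
\Pi_\varkappa(-z^2)=\frac{\sinh\pi z}z\prod_{n\ge1}(1+a_n). \tag{12}
$$
So the left side of (7) is $2z(1-e^{-2\pi z})\big(\prod(1+a_n)-1\big)$. Also,
$$
\mathcal L(G\varkappa)(z)=2\sum_n\varkappa_n\int_0^{2\pi}e^{-zt}\cos nt\,dt=2z(1-e^{-2\pi z})\sum_na_n .
$$
Therefore
$$
V_\varkappa(z)=2z(1-e^{-2\pi z})\,h(a),\qquad h(a)=\prod_n(1+a_n)-1-\sum_na_n .
$$

Since $\operatorname{Re}z\ge1$, we have
$$
|n^2+z^2|^2=|z+in|^2|z-in|^2\ge|z|^2\big(1+(n-|\tau|)^2\big).
$$
Moreover, $\sum_n(1+(n-|\tau|)^2)^{-1}\le2\sum_{j\ge0}(1+j^2)^{-1}<9$. By the Cauchy–Schwarz inequality,
$$
\|a\|_{\ell^1},\ \|\tilde a\|_{\ell^1}\le\theta:=\frac{3R}{|z|}\le1,\qquad \|\hat a\|_{\ell^1}\le\frac{3\|\hat\varkappa\|}{|z|}.
$$
On the $\ell^1$ ball of radius $\theta$,
$$
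\Big|\frac{\partial h}{\partial a_n}\Big|=\Big|\prod_{j\ne n}(1+a_j)-1\Big|\le e^\theta-1\le2\theta .
$$
Hence $|h(a)-h(\tilde a)|\le2\theta\|\hat a\|_{\ell^1}$, first for finitely many variables and then in the limit. This bound is at most $18R\|\hat\varkappa\|/|z|^2$. Multiplying by $|2z(1-e^{-2\pi z})|\le4|z|$ finishes the proof. ∎

## 4. Proof of Theorem 1

**Step 1. The two expansions agree.** By (8), $\Delta_{q,M}$ is a nonzero entire function of order at most $\frac12$. Its zeros are $\lambda_n=n^2+\varkappa_n$, and $\prod_{\lambda_n\ne0}\lambda_n/n^2$ converges to a nonzero number. By Hadamard's theorem, $\Delta_{q,M}$ is a constant multiple of $\Pi_\varkappa$. Letting $z\to+\infty$ in (8) and (12) shows that the constant is $1$. By (6) and (7), the equation
$$
\mathcal L(AP-Bq-G\varkappa)=V_\varkappa-U_{q,M} \tag{13}
$$
therefore holds with $P=M$. The same is true for the problem with tildes. The extra letter $P$ lets us reuse the next step for Theorem 2.

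**Step 2. The main estimate.** Put
$$
R=50r,\qquad \sigma_0=1+(500R)^2,
$$
and let $\sigma\ge\sigma_0$. In particular, $\sigma\ge\max(1,4R)$. Consider any two quadruples $(q,\varkappa,M,P)$ and $(\tilde q,\tilde\varkappa,\tilde M,\tilde P)$ in $L_0^2\times\ell^2\times X\times X$. Assume that each satisfies (13) on the line $\operatorname{Re}z=\sigma$, together with
$$
\|q\|+\|\varkappa\|+\|M\|_\sigma\le R. \tag{14}
$$
Set $d=\|\hat q\|+\|\hat\varkappa\|$ and $f=A\hat P-B\hat q-G\hat\varkappa$. Subtract the two equations (13). Lemmas 2 and 3 give $|\mathcal Lf(z)|\le96R\,(d+\|\hat M\|_\sigma)/|z|$ on the line. By (5),
$$
\|e^{-\sigma t}f\|\le\frac{96R}{\sqrt{2\sigma}}\big(d+\|\hat M\|_\sigma\big)\le\frac16\big(d+\|\hat M\|_\sigma\big).
$$
Now (4) and (3) yield
$$
\|\hat P\|_\sigma\le3\big(3d+\|e^{-\sigma t}f\|\big)\le10d+\tfrac12\|\hat M\|_\sigma . \tag{15}
$$
When $P=M$ and $\tilde P=\tilde M$, this becomes
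$$
\|\hat M\|_\sigma\le20\big(\|\hat q\|+\|\hat\varkappa\|\big). \tag{16}
$$

**Step 3. Condition (14) holds automatically.** Let $(q,\varkappa,M)$ be as in Theorem 1, and put
$$
\varphi(\sigma)=\|q\|+\|\varkappa\|+\|M\|_\sigma\qquad(\sigma\ge\sigma_0).
$$
Suppose that $\varphi(\sigma)\le R$ for some $\sigma\ge\sigma_0$. The zero quadruple satisfies (13) and (14), so we may apply (16) to $(q,\varkappa,M,M)$ and $(0,0,0,0)$. This gives $\|M\|_\sigma\le40r$, and hence $\varphi(\sigma)\le42r<R$. Thus $\varphi$ never takes the value $R$.

By dominated convergence, $\varphi$ is continuous and tends to $\|q\|+\|\varkappa\|<R$ as $\sigma\to\infty$. By the intermediate value theorem, $\varphi(\sigma_0)<R$. The same argument applies to $(\tilde q,\tilde\varkappa,\tilde M)$.

So (16) applies to the two given problems with $\sigma=\sigma_0$, and
$$
\|M-\tilde M\|_0\le e^{\pi\sigma_0}\|\hat M\|_{\sigma_0}\le20\,e^{\pi\sigma_0}\big(\|q-\tilde q\|+\|\varkappa-\tilde\varkappa\|\big).
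$$
Since $\sigma_0=1+(25000\,r)^2$, Theorem 1 follows. ∎

## 5. Proof of Theorem 2

Uniqueness follows from Theorem 1. For existence, choose $r>0$ with $\|q\|,\|\varkappa\|\le r$, and take $R$ and $\sigma=\sigma_0$ as in Step 2. Every $M$ in the closed ball
$$
\mathcal B=\{M\in X:\|M\|_\sigma\le40r\}
$$
satisfies (14). For $M\in\mathcal B$, put
$$
\Psi(z)=4z^2\big(\Pi_\varkappa(-z^2)-\Delta_{q,M}(-z^2)\big).
$$
This function is entire and even, and $\Psi(0)=0$. It has exponential type at most $\pi$, by (8) and the bound
$$
|\Pi_\varkappa(-z^2)|\le\frac{\sinh\pi|z|}{|z|}\prod_n\Big(1+\frac{|\varkappa_n|}{n^2}\Big).
$$
By (6) and (7),
$$
e^{-\pi z}\Psi=\mathcal L(G\varkappa+Bq-AM)+V_\varkappa-U_{q,M}. \tag{17}
$$
Lemmas 2 and 3, with the second set of data equal to zero, show that $V_\varkappa-U_{q,M}=O(1/|z|)$ on $\operatorname{Re}z=\sigma$. So $\Psi$ is square integrable on that line.

The Paley–Wiener theorem, applied to $\tau\mapsto\Psi(\sigma+i\tau)$, now gives
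$$
\Psi(z)=\int_{-\pi}^{\pi}g(s)e^{zs}\,ds,\qquad g\in L^2(-\pi,\pi).
$$
Since $\Psi$ is even and $\Psi(0)=0$, the function $g$ is even and has mean zero. Thus $e^{-\pi z}\Psi=\mathcal Lf$, where $f(t)=g(\pi-t)$ belongs to $L^2_0$. Using Lemma 1, define
$$
TM=M+A^{-1}f .
$$
By (17), equation (13) holds with $P=TM$.

Apply (15), first comparing with the zero quadruple, and then to two elements $M,\tilde M\in\mathcal B$ with the same $q$ and $\varkappa$. This gives
$$
\|TM\|_\sigma\le20r+\tfrac12\|M\|_\sigma\le40r,\qquad \|TM-T\tilde M\|_\sigma\le\tfrac12\|M-\tilde M\|_\sigma .
$$
So $T$ is a contraction of $\mathcal B$ into itself and has a fixed point $M$. For this $M$ we have $f=0$, hence $\Psi=0$ and $\Delta_{q,M}=\Pi_\varkappa$. The spectrum of (1) is therefore $(n^2+\varkappa_n)_{n\ge1}$. ∎
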